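\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coretheorem}[theorem]{Finite Core Theorem}
\newtheorem{paramtheorem}[theorem]{Parameterization Theorem}
\newtheorem*{CoreTheorem}{Finite Core Theorem~\ref{thm:core}}
\newtheorem*{GoeritzTheorem}{Theorem~\ref{thm:goeritz}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\wT}{\widetilde{\mathcal{T}}}
\newcommand{\wC}{\widetilde{\mathcal{C}}}

\begin{document}

\title{Knot tunnels in closed $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
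Cho and McCullough showed that each knot tunnel in $S^3$ is produced by a
unique sequence of cabling constructions, and so obtained a bijective
numerical parameterization of tunnels. We extend both results to every
genus-$2$ Heegaard splitting of every closed orientable $3$-manifold. The
tunnel of the trivial knot is replaced by a finite core, and the tree of
tunnels by a finite graph with trees attached. Examples show that the core
may have to contain an arbitrarily long cycle. The main step is to prove
that the Goeritz group of an irreducible genus-$2$ splitting is finitely
generated. It is in fact virtually free and undistorted in the mapping class
group. Consequently all genus-$2$ Goeritz groups of closed orientable
$3$-manifolds are finitely presented.
\end{abstract}

\maketitle

\section*{Introduction}

The tunnels of tunnel number~$1$ knots in $S^3$ were classified by S.~Cho
and D.~McCullough \cite{CM}. Each is reached from the tunnel of the trivial
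knot by exactly one sequence of cablings, and recording the cablings lists
every tunnel exactly once.

In this paper we remove the hypothesis on the ambient manifold. For any
genus-$2$ Heegaard splitting of a closed orientable $3$-manifold there is a
finite collection of tunnels, the core, from which every other tunnel is
reached by exactly one sequence of cablings. The resulting parameterization
is again a bijection, and for $S^3$ it is that of \cite{CM}. A single
starting point is not enough in general, and no bound on the size of the core
holds for all manifolds.

Section~\ref{sec:context} describes earlier work, and
section~\ref{sec:summary} states the results and outlines the proofs.

\section{Context of the work}
\label{sec:context}

Let $M$ be a closed oriented $3$-manifold. A regular neighborhood $V$ of a
knot together with an unknotting tunnel is one side of a genus-$2$ Heegaard
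splitting $M=V\cup_\Sigma W$, and the cocore of the tunnel is a nonseparating
disk in $V$. As in \cite{CM}, tunnels are taken up to orientation-preserving
homeomorphism. Thus the \emph{tunnels of the splitting} are the orbits of
nonseparating disks of $V$ under the \emph{Goeritz group} $\G$, which
consists of the elements of the mapping class group $\Mod(\Sigma)$ that
extend over both $V$ and~$W$.

The classification in \cite{CM} has two ingredients. One is a tree $\wT$
built from the disks of $V$, which is the same for all $M$. The other is the
subtree of primitive disks, which controls the action of $\G$, and an
irreducible splitting has no such disks. Y.~Koda \cite{Koda} defined tunnel
complexes for all closed $3$-manifolds and proved them connected for $S^3$
and lens spaces. The work closest to ours is that of A.~Elzenaar
\cite{Elzenaar}, who recently parameterized tunnel number~$1$ links in
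arbitrary closed $3$-manifolds. That parameterization has repetitions, and
\cite{Elzenaar} identifies the lack of knowledge of $\G$ as the obstacle to a
full extension of~\cite{CM}.

Several cases of $\G$ are understood. For reducible genus-$2$ splittings it
is finitely presented, by a series of papers completed by Cho and Koda
\cite{CK}. It is finite when the Hempel distance is at least~$4$, by
J.~Johnson \cite{Johnson}. In between it can be infinite, because of open
books and tori \cite{JR}. Using min-max theory, D.~Iguchi \cite{Iguchi}
proved finite generation for strongly irreducible splittings, of any genus,
of hyperbolic and spherical manifolds. In these cases the finiteness that we
need in section~\ref{sec:cores} can be taken from the papers just cited. Our
argument treats all irreducible genus-$2$ splittings at once, including those
of toroidal manifolds, and uses no geometric structure on~$M$.

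Our tools are the classification of holes for the disk complex by H.~Masur
and S.~Schleimer \cite{MS}, whose methods B.~Tshishiku \cite{Tshishiku}
applied to the Goeritz group of $S^3$, and the centroids of J.~Behrstock and
Y.~Minsky \cite{BM}. The idea of deducing finite generation from closure
under medians comes from the work of F.~Paulin \cite{Paulin} and
E.~Fioravanti \cite{Fioravanti} on fixed subgroups of automorphisms.

\section{Summary of the results}
\label{sec:summary}

The vertices of $\wT$ are the \emph{pairs} and \emph{triples} of distinct,
disjoint, nonseparating disks of $V$, and each triple is joined to the three
pairs it contains. We call a subtree $\wC\subset\wT$ a \emph{core} if it is
$\G$-invariant, has finite quotient, and contains the three neighbors of
each of its triples. The disks occurring in its vertices represent finitely
many tunnels, the \emph{core tunnels}.

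A \emph{cabling sequence from $\wC$} is an imbedded path
\[\mu_0,\ \mu_0\cup\{\tau_0\},\ \mu_1,\ \mu_1\cup\{\tau_1\},\ \ldots,\
\mu_n,\ \mu_n\cup\{\tau_n\}\]
in $\wT$ that meets $\wC$ only in the pair $\mu_0$. It \emph{produces} the
tunnel $\tau_n$. On the dual $\theta$-curves, each step is the cabling
construction of \cite[Section~13]{CM}, which takes place inside $V$ and so
makes sense in $M$. Two sequences are \emph{equivalent} if they differ by an
element of~$\G$.

\begin{CoreTheorem}
Every genus-$2$ Heegaard splitting of a closed orientable $3$-manifold has a
core. Each tunnel other than the finitely many core tunnels is produced by a
cabling sequence from the core, which is unique up to equivalence. The graph
$\T=\wT/\G$ is a finite connected graph with trees attached.
\end{CoreTheorem}

The Parameterization Theorem~\ref{thm:param} turns this into a bijection
between the non-core tunnels and tuples
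$(j;m_0,\ldots,m_n;s_1,\ldots,s_n)$. Here $j$ selects one of finitely many
starting pairs, and the $m_i$ and $s_i$ are slopes and binary choices as in
\cite{CM}. Theorem~\ref{thm:example} gives splittings for which $\T$ is not a
tree and uniqueness from a single $\theta$-curve fails for every tunnel.

Most of the paper is spent on the following theorem, which supplies the core.

\begin{GoeritzTheorem}
The Goeritz group of an irreducible genus-$2$ Heegaard splitting of a closed
orientable $3$-manifold is finitely generated, virtually free, and
undistorted in $\Mod(\Sigma)$. The Goeritz group of any genus-$2$ splitting
of such a manifold is finitely presented.
\end{GoeritzTheorem}

After preliminaries in sections~\ref{sec:waves}--\ref{sec:irreducible}, we
show that the centroid of three elements of $\G$ lies near $\G$.
Section~\ref{sec:bounded} finds a disk of bounded length in each handlebody,
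as seen from the centroid. Each handlebody is then determined by a class on
a torus. Section~\ref{sec:twisting} shows that these classes are bounded too.
Otherwise they converge to classes defining a reducible splitting with
infinite first homology, and such a splitting is too rigid to accommodate all
three elements. Section~\ref{sec:goeritz} deduces theorem~\ref{thm:goeritz}.
The argument is by compactness, and gives no estimate for the size of the
core of a given splitting.

\section{Disks, waves, and the tree $\wT$}
\label{sec:waves}

Fix a hyperbolic metric on $\Sigma$. A \emph{curve} is a simple closed
geodesic. Curves that do not cross are called \emph{disjoint}, even if they
are equal. The hyperelliptic involution $\alpha$ preserves every curve and
exchanges the sides of every nonseparating one.

Let $U$ be a handlebody with boundary $\Sigma$. From now on, a \emph{disk} of
$U$ means a \emph{nonseparating} compressing disk, which we identify with its
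boundary. For a curve that may be separating we say instead that it
\emph{bounds} in $U$. Handlebodies with the same disks are regarded as equal.
By \cite[Section~4]{CM}, $\wT$ is a tree, and the vertices containing a disk
$b$ span a subtree~$\wT_b$.

Cutting $\Sigma$ along a nonseparating curve $b$ gives a twice-holed torus
$\Sigma_b$ with boundary circles $b^+$ and $b^-$. Capping them gives a torus
with first homology $b^\perp/\Z b$, where $b^\perp\subset H_1(\Sigma)$ is
taken with respect to the intersection form. A curve is \emph{in} $\Sigma_b$
if it is disjoint from $b$ and different from it. If nonseparating, it has a
\emph{$b$-class}, a primitive vector of $b^\perp/\Z b$ up to sign. Disjoint
nonseparating curves in $\Sigma_b$ have the same class.

A handlebody having $b$ as a disk is determined by the class $r$ of the
meridian of the solid torus obtained by cutting along $b$. We denote it by
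$U(b,r)$. Its disks in $\Sigma_b$ are the curves of class $r$, and every
separating curve in $\Sigma_b$ bounds in it.

A \emph{wave} for $b$ in $U(b,r)$ is an arc in $\Sigma_b$, with both ends on
one boundary circle, that closes up in the torus to a loop of class $r$. It
cuts $\Sigma_b$ into a pair of pants bounded by $b$ and two other disks, its
\emph{closures}.

\begin{lemma}\label{lem:wave}
Let $b$ and $X$ be disks of $U$ that cross. Each outermost subdisk of $X$ cut
off by $b$ meets $\Sigma$ in a wave, and $X$ contains waves at both $b^+$ and
$b^-$. Every essential arc of $\Sigma_b$ that has both ends on $b^+$ and is
disjoint from $X$ is parallel to any wave of $X$ at~$b^+$.
\end{lemma}

\begin{proof}
An outermost subdisk meets $\Sigma_b$ in an essential arc $\omega$ with both
ends on, say, $b^+$. It closes up to a meridian or to a trivial loop of the
torus. In the second case $\omega$ cuts off an annulus containing $b^-$. But
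$\alpha(\omega)$ is another arc of $X$, essential and with both ends on
$b^-$, and it cannot lie in that annulus. So $\omega$ and $\alpha(\omega)$
are waves. Any wave of $X$ at $b^+$ and its image under $\alpha$ cut
$\Sigma_b$ into two annuli, in each of which $b^+$ meets only one boundary
circle, in a single arc. The last statement follows.
\end{proof}

A \emph{$b$-shadow} of a disk $X\ne b$ of $U(b,r)$ is $X$ itself if $X$ lies
in $\Sigma_b$, and otherwise a closure of a wave of $X$. It has class~$r$.

\begin{lemma}\label{lem:common}
Let $U$ and $U'$ be handlebodies with boundary $\Sigma$.
\begin{enumerate}
\item[(i)] A curve disjoint from two different disks of $U$ bounds in $U$.
\item[(ii)] Suppose that $U\neq U'$ have a common disk $z$. If a disk $a$ of
$U$ is disjoint from a disk $a'$ of $U'$, then $a=z$ or $a'=z$.
\item[(iii)] If a disk $a$ of $U$ is disjoint from a disk $a'$ of $U'$, then
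the splitting $U\cup U'$ is reducible. If in addition $H_1(U\cup U')$ is
infinite, then $a$ or $a'$ is a common disk.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let the disks be $b$ and $X$. A nonseparating curve in $\Sigma_b$
disjoint from $X$ is disjoint from a shadow of $X$, so has the class of the
meridian. Separating curves in $\Sigma_b$ always bound.

For (ii), suppose that neither disk is $z$. Take $a$ or its wave at $z^+$,
and $a'$ or its wave at $z^-$. These close up to disjoint loops in the torus,
so the two meridians have the same $z$-class and $U=U'$.

For (iii) we may assume $a\neq a'$. A separating curve with $a$ on one side
and $a'$ on the other bounds in both handlebodies. It expresses the splitting
as a sum of two genus-$1$ splittings. If the homology is infinite, the two
meridians of one summand coincide.
\end{proof}

Part (ii) includes the uniqueness of the common disk, for which see also
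\cite{CKnonprime}. The next lemma is a variant of arguments in \cite{ST} and
\cite[Lemma~14.1]{CM}.

\begin{lemma}\label{lem:gate}
If a subtree of $\wT$ does not meet $\wT_b$, then a single wave for $b$ is
disjoint, up to isotopy, from all the disks in its vertices.
\end{lemma}

\begin{proof}
Each vertex $w$ not containing $b$ is disjoint from exactly one isotopy class
of essential arcs with both ends on $b^+$, and this arc is a wave. If a disk
of $w$ crosses $b$, this is lemma~\ref{lem:wave}. Otherwise $w\cup\{b\}$ is a
triple, and the arc lies in the pair of pants containing $b^+$. Of two
adjacent vertices one contains the other, so they have the same arc.
\end{proof}

\section{Subsurface projections}
\label{sec:projections}

A \emph{domain} is an essential connected subsurface $S\subseteq\Sigma$ other
than a pair of pants. An annular domain is named by its core. The curve
graphs of domains are uniformly hyperbolic \cite{MM1}, and $d_S$ denotes the
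distance between projections to the curve graph of $S$ \cite{MM2}. A curve
\emph{cuts} $S$ if its projection is nonempty, and otherwise \emph{misses}
it. The domains \emph{in} $\Sigma_b$ are those missed by $b$, other than the
annulus $b$. Essential arcs of $\Sigma_b$ also project to these. Note that a
wave cuts every domain in $\Sigma_b$ except the annuli about its closures.

Fix a complete marking $o$, and let \emph{marking} mean a point of its
$\Mod(\Sigma)$-orbit. Write $T_c$ for the Dehn twist about $c$. We use the
following standard facts.

\smallskip\noindent\textbf{(P1)} \cite{MM2} Curves, arcs or markings with
bounded intersection number have uniformly close projections to every domain
that both cut. In particular, if a $b$-shadow of $X$ cuts a domain in
$\Sigma_b$, then so does $X$, and their projections are close. For each $K$,
only finitely many $g\in\Mod(\Sigma)$ have $d_S(o,go)\le K$ for all $S$. The
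distance $d_S(o,T_c^no)$ is bounded independently of $n$ and of $S\neq c$.
There is a signed twisting number $\tw_c(x,y)$, additive up to bounded error,
with $|\tw_c|=d_c+O(1)$ and $\tw_c(x,T_c^nx)=n+O(1)$.

\smallskip\noindent\textbf{(P2)} Let $x_k$ be markings. Two fixed curves $c$
for which $d_c(o,x_k)\to\infty$ are disjoint. If $S$ is a fixed domain and
$\gamma_k$ are curves with $d_S(o,\gamma_k)\to\infty$ and
$d_{\gamma_k}(o,x_k)\to\infty$, then $d_S(o,x_k)\to\infty$.

The first statement follows from Behrstock's inequality
\cite[Theorem~4.3]{Behrstock}. In the second, that inequality bounds
$d_S(\gamma_k,x_k)$ when $\gamma_k$ crosses $\partial S$. When $\gamma_k$
lies in $S$, the bounded geodesic image theorem \cite[Theorem~3.1]{MM2} puts
it near a geodesic between the projections of $o$ and~$x_k$.

\smallskip\noindent\textbf{(P3)} (\cite[Lemma~6.2]{MM2},
\cite[Lemma~2.5]{BHS}) For each $K$ there is an $N$ such that if markings
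$x$, $y$ have $d_S(x,y)\le K$ for all nonannular $S$ in $\Sigma_b$, then at
most $N$ curves $c$ in $\Sigma_b$ have $d_c(x,y)\ge N$.

\smallskip\noindent\textbf{(P4)} Let distinct curves $c_k$ converge in the
Hausdorff topology. We say that they \emph{approach} each minimal
sublamination $\lambda$ of the limit. Let $S(\lambda)$ be the domain filled
by $\lambda$, an annulus if $\lambda$ is closed. Then
$d_{S(\lambda)}(o,c_k)\to\infty$. Indeed, if $\lambda$ is closed the $c_k$
cross it at angles tending to $0$. If it is not, their projections converge
to the point $\lambda$ of the Gromov boundary of the curve graph of
$S(\lambda)$ \cite{Klarreich,Hamenstadt}. If $c_k'$ is another such sequence
and $c_k'$ is disjoint from $c_k$, then its limit either contains $\lambda$
or avoids it. So $c_k'$ either approaches $\lambda$ or eventually
misses~$S(\lambda)$.

\smallskip\noindent\textbf{(P5)} \cite{BM} There is an equivariant
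\emph{centroid} map $\kappa\colon\Mod(\Sigma)^3\to\Mod(\Sigma)$ such that, in
every domain, $\kappa(g_1,g_2,g_3)o$ projects uniformly close to each side of
a geodesic triangle on the projections of the $g_io$.
\smallskip

A \emph{hole} for $U$ is a domain cut by every curve that bounds in $U$. It
suffices to test this on disks, since a domain missed by a separating curve
that bounds is missed by the disk on its far side. We quote
\cite[Theorems 10.1 and 12.1]{MS}.

\begin{theorem}[Masur--Schleimer]\label{thm:MS}
There is a constant $K_0$ with the following property. Let $S$ be a hole for
$U$, and suppose that the disks of $U$ project to a set of diameter greater
than $K_0$ in $S$. Then $S$ is not an annulus. If $S$ is incompressible in
$U$, there is an $I$-bundle in $U$ whose horizontal boundary lies in $\Sigma$
and has $S$ as a component. Some vertical boundary annulus of this bundle is
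parallel into $\Sigma$, and its base supports a pseudo-Anosov map.
\end{theorem}

\section{Irreducible splittings}
\label{sec:irreducible}

In sections~\ref{sec:irreducible}--\ref{sec:twisting} the splitting
$V\cup W$ is irreducible. By lemma~\ref{lem:common}(iii), a curve disjoint
from a disk of one side cannot bound in the other. All statements in these
sections also hold with $V$ and $W$ exchanged.

\begin{lemma}\label{lem:two}
Let $b$ be a disk of $V$ and $b'$ a disk of $W$. At most two curves are
disjoint from both. They are nonseparating and disjoint from each other.
\end{lemma}

\begin{proof}
A separating one would bound on both sides. If two of them crossed, they
would fill a nonannular domain disjoint from the one filled by $b\cup b'$.
Both domains would be once-holed tori, whose boundary would be a separating
curve disjoint from $b\cup b'$. So the curves are disjoint from each other
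and from $b$, and differ from~$b$.
\end{proof}

\begin{lemma}\label{lem:bounded}
There is a constant $K$ with the following property. If $g,h\in\G$, a disk of
$V$ misses $S$, and $d_S(go,ho)>K$, then $S$ is an annulus whose core is
nonseparating and disjoint from a disk of~$W$.
\end{lemma}

\begin{proof}
Let $b$ be a disk of $V$ missing $S$. If a disk of $W$ also misses $S$, the
conclusion follows from lemma~\ref{lem:two}. Otherwise $S$ is a hole for $W$,
and is incompressible in $W$ because $b$ misses it. Every marking in $\G o$
has uniformly bounded intersection with some disk of $W$. So for large $K$,
theorem~\ref{thm:MS} shows that $S$ is nonannular and provides an $I$-bundle
in~$W$.

If the bundle is twisted, then since $\chi(S)\ge-2$ its base is a twice-holed
projective plane or a once-holed Klein bottle. Neither supports a
pseudo-Anosov map. So it is a product. Its ends are disjoint incompressible
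copies of $S$ in $\Sigma$, hence once-holed tori. Its only vertical annulus
is boundary-parallel, so $W$ is itself this product. Now $b$ lies in the end
opposite $S$, and meets some vertical disk of $W$ exactly once. The splitting
is then reducible, a contradiction.
\end{proof}

\begin{theorem}\label{thm:centroid}
The set $\kappa(\G\times\G\times\G)$ lies in a bounded neighborhood of $\G$
in the word metric of $\Mod(\Sigma)$.
\end{theorem}

The proof occupies the next two sections, and we set it up here. Suppose that
$g_{i,k}\in\G$ for $i=1,2,3$, and that the distance from
$\kappa_k=\kappa(g_{1,k},g_{2,k},g_{3,k})$ to $\G$ increases strictly to
infinity. Fix a triple $\theta$ of $V$, and put
\[V_k=\kappa_k^{-1}V,\quad W_k=\kappa_k^{-1}W,\quad
x_i=\kappa_k^{-1}g_{i,k}\,o,\quad \theta_i=\kappa_k^{-1}g_{i,k}\,\theta .\]
The cosets $\G\kappa_k$ are distinct, so the pairs $(V_k,W_k)$ are distinct.
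Each $\theta_i$ is a triple of $V_k$ having bounded intersection with $x_i$.
We often suppress $k$, as we have just done. Limits are taken as
$k\to\infty$, bounds are independent of $k$, and we pass to subsequences
freely.

By (P5), for $i\ne j$ and uniformly in $S$,
\begin{equation}\label{eq:median}
d_S(o,x_i)+d_S(o,x_j)\le d_S(x_i,x_j)+O(1).
\end{equation}
Together with lemma~\ref{lem:bounded}, this gives a constant $K'$ such that:

\smallskip\noindent\textbf{(B)} \emph{If a disk of $V_k$ misses $S$ and
$d_S(o,x_i)>K'$, then $S$ is an annulus whose core is nonseparating and
disjoint from a disk of $W_k$.}

\section{A bounded disk}
\label{sec:bounded}

A \emph{bicorn} of curves $X$ and $Y$ is one of these curves, or a curve
homotopic to a simple loop made of one arc of each \cite{PS}.

\begin{lemma}\label{lem:bicorn}
\begin{enumerate}
\item[(i)] Disks $X$ and $Y$ of a handlebody are joined by a sequence of
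disks, each disjoint from the next, all of which are bicorns of $X$ and $Y$.
\item[(ii)] Let $X_k$, $Y_k$ and $c_k$ be convergent sequences of distinct
curves, with $c_k$ a bicorn of $X_k$ and $Y_k$. If $c_k$ approaches
$\lambda$, then so does $X_k$ or~$Y_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), make the disks meet only in arcs, and surger $X$ along an outermost
subdisk of $Y$. This gives a disk $X'\cup Y'$, where $X'\subset X$ and
$Y'\subset Y$ are cut off by one arc $a$ and $X'\cap Y'=a$. If
$X'\cap Y\ne a$, some other arc $a'$ of $X'\cap Y$ is outermost in $Y$ among
these arcs. Surger along the subdisk it cuts off, and keep the part of $X'$
not containing $a$. The new disk has the same form and can be pushed off the
old one. Eventually $X'\cap Y=a$, and the disk can be pushed off $Y$. All the
boundaries are essential, since geodesics form no bigons. Separating terms
can be deleted, because the only other curves that bound and are disjoint
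from such a term are the two disks on its sides.

For (ii), lift the loop of two arcs to a periodic broken geodesic in
$\mathbb{H}^2$. It projects orthogonally onto a lift of $c_k$, with two
corners in each period. Fix $L$, and take segments of length $3L$ in $c_k$
converging to a segment of $\lambda$. For large $k$, one third of such a
segment has no projected corner in its interior, so is covered by the
projection of a single lift of $X_k$ or $Y_k$. At the midpoint of that third,
the two geodesics are $O(e^{-L/2})$-close in the unit tangent bundle. Since
$L$ is arbitrary, $\lambda$ shares a leaf with the limit of $X_k$ or of
$Y_k$. Being minimal, it lies in that limit.
\end{proof}

\begin{proposition}\label{prop:disk}
Some curve is a disk of $V_k$ for infinitely many $k$.
\end{proposition}

\begin{proof}
Suppose not. Then any sequence of disks of the $V_k$ may be assumed to
consist of distinct curves and to converge. By (P4) and~\eqref{eq:median}:

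\smallskip\noindent$(*)$ \emph{If disks $c$ approach $\lambda$, there is no
subsequence on which $d_{S(\lambda)}(c,x_i)$ is bounded for two values of $i$.}

\smallskip\noindent\emph{Step 1. There is no sequence of pairs $\{p,q\}$ of
$V_k$ such that $p$ approaches $\lambda$, $q$ approaches $\lambda'$, $q$
misses $S(\lambda)$, and $p$ misses $S(\lambda')$.}

Suppose there is, and consider $\theta_i$. If it contains $p$ and $q$, then
$d_{S(\lambda')}(q,x_i)$ is bounded. Otherwise one of its disks crosses
$p\cup q$, and an outermost subdisk gives a wave for one of $p$, $q$ that is
disjoint from the other. For large $k$, $S(\lambda')$ is not an annulus about
a disk, so a wave for $p$ cuts it, and (P1) bounds $d_{S(\lambda')}(q,x_i)$.
Likewise a wave for $q$ bounds $d_{S(\lambda)}(p,x_i)$. Two of the three
indices give the same one of these bounds, contrary to~$(*)$.

It follows that no separating curve bounds in infinitely many $V_k$, since
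the disks on its two sides would form such pairs. So each curve bounds in
only finitely many~$V_k$.

Let $v$ be the median of $\theta_1$, $\theta_2$, $\theta_3$ in the tree of
$V_k$.

\smallskip\noindent\emph{Step 2. If disks $c\in v$ approach a closed curve
$\gamma$, then some disk of $v$ misses $\gamma$ for large $k$.}

If $\gamma$ were a hole for infinitely many $V_k$, theorem~\ref{thm:MS} would
contradict $(*)$. So a disk $p$ of $V_k$ misses $\gamma$. If $p\notin v$,
then $\wT_p$ meets at most one of the three paths from $v$ to the $\theta_i$.
By lemma~\ref{lem:gate}, one wave for $p$ is disjoint from $c$ and from two
of the $\theta_i$. Since $\gamma$ does not bound, this wave and the
$\theta_i$ cut $\gamma$. By (P1) and $(*)$, this can happen for only finitely
many~$k$.

\smallskip\noindent\emph{Step 3. There are disks $c\in v$ that approach only
closed curves.}

Choose $X_i\in\theta_i$. As $a$ runs through the sequence from $X_i$ to $X_j$
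in lemma~\ref{lem:bicorn}(i), the subtrees $\wT_a$ have a connected union.
This union contains $\theta_i$ and $\theta_j$, hence $v$. So $v$ contains a
bicorn $c_{ij}$ of $X_i$ and~$X_j$.

Suppose that $c_{12}$ approaches a nonclosed $\lambda$. By
lemma~\ref{lem:bicorn}(ii) and symmetry we may assume that $X_1$ does too.
Then $X_2$ and $X_3$ do not, since by \eqref{eq:median} the projections of
two of the $x_i$ cannot converge to the same boundary point. So $c_{23}$ does
not approach $\lambda$. Being disjoint from $c_{12}$, it misses $S(\lambda)$.
But $d_{S(\lambda)}(o,x_1)\to\infty$, contrary to (B). We may therefore take
$c=c_{12}$.
\smallskip

Now let $c$ approach the closed curve $\gamma$. By step~2 some $p\in v$
misses $\gamma$. Let $p$ approach $\lambda$. Some $q\in v$ misses
$S(\lambda)$: use step~2 if $\lambda$ is closed, and take $q=c$ if it is not.
Since $p$ cuts $S(\lambda)$, we have $q\neq p$, so $q$ crosses $\gamma$ by
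lemma~\ref{lem:common}(i). As $q$ is disjoint from $c$, it approaches
$\gamma$. The pairs $\{p,q\}$ contradict step~1.
\end{proof}

\section{Twisting, and the proof of theorem~\ref{thm:centroid}}
\label{sec:twisting}

Applying proposition~\ref{prop:disk} to each side in turn, we may assume that
\[V_k=U(b,r_k),\qquad W_k=U(b',s_k)\]
for fixed curves $b$ and $b'$, which cross. We may also assume that each of
the sequences $r_k$ and $s_k$ is constant or injective. They are not both
constant, so by symmetry let $r_k$ be injective.

\begin{lemma}\label{lem:twist}
On a subsequence, the $r_k$ converge projectively to a $b$-class $r$, and for
each $k$ there are three distinct curves $\gamma_1$, $\gamma_2$, $\gamma_3$
in $\Sigma_b$, of class $r$, with $d_{\gamma_i}(o,x_i)\to\infty$.
\end{lemma}

\begin{proof}
Fix $i$, and let $u$ be a $b$-shadow of a disk of $\theta_i$ other than $b$.
It has class $r_k$, and is close to $x_i$ in each domain in $\Sigma_b$ that
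it cuts. We first write $u$ in terms of boundedly many powers of Dehn twists.

Suppose we have nonseparating curves $c_1,\dots,c_j$ in $\Sigma_b$,
independent of $k$, and integers $n_1,\dots,n_j$ with $|n_h|\to\infty$. Put
$f_h=T_{c_1}^{n_1}\cdots T_{c_h}^{n_h}$ and $a_h=f_{h-1}(c_h)$, and suppose
that
\begin{enumerate}
\item[(a)] $a_1,\dots,a_j$ are distinct and cross $u$, with
$\tw_{a_h}(o,u)=n_h+O(1)$ and $d_{a_h}(f_jo,u)=O(1)$;
\item[(b)] $d_S(o,f_jo)=O(1)$ uniformly over all other domains $S$.
\end{enumerate}
This holds trivially for $j=0$. If $f_j^{-1}u$ has no constant subsequence,
(P4) gives a fixed domain $S$, necessarily in $\Sigma_b$, with
$d_S(o,f_j^{-1}u)\to\infty$. By (a), $f_jS$ is eventually none of the $a_h$,
so by (b) we have $d_{f_jS}(o,u)\to\infty$. By (B), $S$ is an annulus with
nonseparating core $c_{j+1}$. Put $n_{j+1}=\tw_{c_{j+1}}(o,f_j^{-1}u)$. By
(P1), $f_jo$ and $f_{j+1}o$ are close in all domains but $a_{j+1}$, so (a)
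and (b) hold for $j+1$. By (B) and (P3) the process stops. Thus $u=f_l(c)$
for some fixed $l$ and fixed curve~$c$.

Let $\rho_h$ be the class of $a_h$, and let $\rho_{l+1}=r_k$. We may assume
that each sequence $\rho_h$ is constant or injective. The first is constant
and the last is not. The determinant of $\rho_h$ and $\rho_{h+1}$ is
constant up to sign, because both are images of fixed classes under $f_h$.
Let $r$ be the value of the last constant sequence. Inductively, each later
one converges projectively to $r$. In particular $r_k\to r$, so $r$ does not
depend on~$i$.

Identify the classes with $\Q\cup\{\infty\}$ so that $r=\infty$ and a twist
about a curve of class $r$ acts by $t\mapsto t+1$. We may assume that
$\epsilon r_k\to+\infty$ for a sign $\epsilon$. Fix two different classes,
and let $t_h$ be a finite one of their images under $f_h$. Finite classes
with bounded determinant differ by a bounded amount. So if $\rho_h=r$, then
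$t_h=t_{h-1}+n_h+O(1)$, while if $\rho_h\neq r$, both $t_{h-1}$ and $t_h$ are
$\rho_h+O(1)$. Hence
\[r_k=t_l+O(1)=\sum_{\rho_h=r}n_h+O(1).\]
On a subsequence, some $h$ has $\rho_h=r$ and $\epsilon n_h\to+\infty$. Let
$\gamma_i=a_h$. Then $\epsilon\tw_{\gamma_i}(o,x_i)\to+\infty$. By
\eqref{eq:median}, two of the $x_i$ cannot have large twisting of the same
sign about one curve. So the $\gamma_i$ are eventually distinct.
\end{proof}

If $s_k$ is constant, let $s$ be its value. Otherwise let $s$ be its limit,
given by lemma~\ref{lem:twist} for the other side. Put $V_\infty=U(b,r)$ and
$W_\infty=U(b',s)$. The bilinear form
\[Q(y,y')=(b\cdot b')(y\cdot y')-(b\cdot y')(y\cdot b')\]
is the determinant of a presentation matrix of $H_1(U(b,y)\cup U(b',y'))$. So
$|Q(r_k,s_k)|$ depends only on $M$. Dividing by the norms of $r_k$ and $s_k$
and taking the limit gives
\begin{equation}\label{eq:Q}
Q(r,s)=0,\quad\text{that is,}\quad H_1(V_\infty\cup W_\infty)\text{ is infinite.}
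\end{equation}
Each $\gamma_i$ is a disk of $V_\infty$, and by (B) it is disjoint from a
disk $D_i$ of~$W_k$.

Suppose first that $s_k$ is constant, so that $W_k=W_\infty$. By
lemma~\ref{lem:common}(iii), $V_\infty$ and $W_k$ have a common disk $z$.
They are different, since $b$ does not bound in $W_k$. By
lemma~\ref{lem:common}(ii), each $\gamma_i$ is disjoint from $z$. So three
curves are disjoint from $b$ and $z$, contrary to lemma~\ref{lem:two}.

From now on $s_k$ is injective too. Let $E$ be the set of curves disjoint
from $b$ and $b'$, and let $\Delta_i$ be the set of fixed curves $c$ with
$d_c(o,x_i)\to\infty$. Passing to a subsequence can only enlarge~$\Delta_i$.

\begin{lemma}\label{lem:meets}
On a subsequence, each $\Delta_i$ meets $E$.
\end{lemma}

\begin{proof}
Fix $i$, and suppose that $\Delta_i\cap E=\emptyset$ on every subsequence. We
first show that $\Delta_i$ may be assumed to contain a curve in $\Sigma_b$ of
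class $r$. This is clear if $\gamma_i$ has a constant subsequence, so let its
terms be distinct. By (P2) and (B):

\smallskip\noindent$(**)$ \emph{A fixed domain $S$ with
$d_S(o,\gamma_i)\to\infty$ is an annulus, whose core is a nonseparating curve
in $\Sigma_b$ belonging to $\Delta_i$.}
\smallskip

\noindent Here $b$ misses $S$ because it is fixed and disjoint
from~$\gamma_i$.

Since $E$ is finite, $D_i\ne b'$ for large $k$. The $b'$-shadows of the $D_i$
have distinct classes $s_k$. So (P4) and (P1) give a fixed domain $S'$ in
$\Sigma_{b'}$ with $d_{S'}(o,D_i)\to\infty$. If $\gamma_i$ cut $S'$
infinitely often, $(**)$ would apply to $S'$ and give a curve of
$\Delta_i\cap E$. So we may assume that the $\gamma_i$ miss $S'$. They are
then disjoint from a fixed curve $f$ in $\Sigma_{b'}$, and $f\neq b$ since
$b$ crosses~$b'$.

If $f$ crossed $b$ or were separating, infinitely many of the $\gamma_i$
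would lie in one once-holed torus in $\Sigma_b$. This is impossible, as a
curve in such a torus is determined by its class. So $f$ is a nonseparating
curve in $\Sigma_b$, and has class $r$. Applying (P4) and $(**)$ to the
$\gamma_i$ gives a curve $\gamma\in\Delta_i$ with
$d_\gamma(o,\gamma_i)\to\infty$. It is disjoint from $f$ by (P1), so it too
has class~$r$.

In the same way, $\Delta_i$ contains a curve $\delta$ in $\Sigma_{b'}$ of
class $s$. By (P2), $\gamma$ and $\delta$ are disjoint. By \eqref{eq:Q} and
lemma~\ref{lem:common}(iii), one of them is a disk of both $V_\infty$ and
$W_\infty$. By symmetry let it be $\gamma$. For large $k$, (B) gives a disk
of $W_k$ disjoint from $\gamma$, and $W_k\neq W_\infty$ have the common disk
$b'$. By lemma~\ref{lem:common}(ii), $\gamma$ is disjoint from $b'$. So
$\gamma\in\Delta_i\cap E$, a contradiction.
\end{proof}

No curve lies in all three $\Delta_i$, since two of the $x_i$ would twist
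about it with the same sign. Hence $E$ consists of two curves $e$ and $e'$.
They cut $\Sigma$ into a four-holed sphere $Y$ containing $b$ and~$b'$.

Suppose that $e$ has $b$-class $r$. Then $e$ and $e'$ are disks of
$V_\infty$, and therefore so is $b'$. Lemma~\ref{lem:common}(ii), applied to
$V_\infty\ne W_k$, shows that all three $\gamma_i$ are disjoint from $b'$,
contrary to lemma~\ref{lem:two}. So $r\cdot e\ne0$, and symmetrically
$s\cdot e\neq0$.

Orient the curves so that $b=e+e'$ and $b'=e\pm e'$ in homology. If
$b'=e-e'$, then $b\cdot b'=0$, $r\cdot b'=2\,r\cdot e$ and
$b\cdot s=2\,e\cdot s$. So $Q(r,s)\neq0$, contrary to~\eqref{eq:Q}.

If $b'=e+e'$, then $b$ and $b'$ divide the boundary circles of $Y$ in the
same way, say into $\{e_+,e'_+\}$ and $\{e_-,e'_-\}$, and $\alpha$ exchanges
these two sets. The curve $\gamma_1$ crosses both $e$ and $e'$ and is
disjoint from $b$. Being $\alpha$-invariant, it contains an arc in $Y-b$ from
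$e_+$ to $e'_+$. Since $\gamma_1\notin E$, we have $D_1\neq b'$. For large
$k$ we have $s_k\cdot e\ne0$, so $D_1$, or a wave of it, crosses both $e$ and
$e'$ within $\Sigma_{b'}$. Thus $D_1$ contains an arc in $Y-b'$ from $e_-$ to
$e'_-$. The two arcs are disjoint, and each of $b$ and $b'$ must be the curve
of $Y$ that separates them. So $b=b'$. This last contradiction proves
theorem~\ref{thm:centroid}.\qed

\section{The Goeritz groups}
\label{sec:goeritz}

The next proposition adapts the argument of Paulin and Fioravanti
\cite[Section~4]{Fioravanti} to mapping class groups.

\begin{proposition}\label{prop:fg}
Let $G$ be a subgroup of $\Mod(\Sigma)$ such that $\kappa(G\times G\times G)$
lies in a bounded neighborhood of $G$. Then $G$ is finitely generated and
undistorted.
\end{proposition}

\begin{proof}
By a theorem of H.~Petyt \cite{Petyt}, there is a quasi-isometry $\Phi$ from
$\Mod(\Sigma)$ to the vertex set of a CAT(0) cube complex which takes
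centroids uniformly close to medians. Let $d(g,h)$ be the edge-path distance
from $\Phi(g)$ to $\Phi(h)$. There is an integer $R$ such that, for all
$g,g',h\in G$, some $y\in G$ uniformly close to $\kappa(g,g',h)$ satisfies
\begin{equation}\label{eq:between}
d(g,y)+d(y,h)\le d(g,h)+R.
\end{equation}
Say that $(g,h)\in G\times G$ \emph{splits} if \eqref{eq:between} holds for
some $y\in G$ with both $d(g,y)$ and $d(y,h)$ greater than~$R$.

We claim that $g^{-1}h$ is bounded over the pairs that do not split.
Otherwise take such pairs $(g_n,h_n)$ with $w_n=g_n^{-1}h_n\to\infty$. Given
$N$, mark the point at distance $N$ from $\Phi(1)$ on a geodesic to
$\Phi(w_n)$. Balls in $\Mod(\Sigma)$ are finite, so on a subsequence the
marked points are close to one another, with a bound independent of $N$. The
distance from $\Phi(1)$ to the median of $\Phi(1)$, $\Phi(w_1)$, $\Phi(w_n)$
is a Gromov product, so lies between $N-O(1)$ and $d(1,w_1)$. Taking $N$ and
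then $n$ large makes $\kappa(1,w_1,w_n)$ arbitrarily far from both $1$ and
$w_n$. An element of $G$ near $\kappa(g_n,g_nw_1,h_n)$ then splits
$(g_n,h_n)$. This proves the claim.

When $y$ splits $(g,h)$, the positive integers $d(g,y)-R$ and $d(y,h)-R$ have
sum at most $d(g,h)-R$. By induction, any $g,h\in G$ are joined by a chain of
at most $\max\{1,d(g,h)-R\}$ pairs that do not split. The finitely many
elements in the claim therefore generate $G$, with a linear bound on word
length.
\end{proof}

\begin{theorem}\label{thm:goeritz}
The Goeritz group of an irreducible genus-$2$ Heegaard splitting of a closed
orientable $3$-manifold is finitely generated, virtually free, and
undistorted in $\Mod(\Sigma)$. The Goeritz group of any genus-$2$ splitting
of such a manifold is finitely presented.
\end{theorem}

\begin{proof}
Let the splitting be irreducible. By theorem~\ref{thm:centroid} and
proposition~\ref{prop:fg}, $\G$ is finitely generated and undistorted.

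Fix a vertex $w$ of $\wT$, and let $g\in\G$ fix $w$. If a disk of $w$ cuts
$S$, then $d_S(o,go)$ is bounded in terms of $w$ by (P1). If not, $S$ is
either nonannular or, by lemma~\ref{lem:common}(i), an annulus whose core
bounds in $V$. Such a core crosses every disk of $W$, so in both cases
$d_S(o,go)\le K$ by lemma~\ref{lem:bounded}. By (P1) the stabilizer of $w$ is
finite. A finitely generated group acting on a tree with finite stabilizers
is the fundamental group of a finite graph of finite groups, so is virtually
free \cite[II.2.6]{Serre} and finitely presented.

For reducible splittings, $\G$ is finitely presented by
\cite[Theorem~0.1]{CK}.
\end{proof}

\section{Cores, cabling sequences, and parameterization}
\label{sec:cores}

The splitting is now arbitrary. With finite generation in hand, the principal
paths of \cite[Section~12]{CM} can be made to start from a core.

\begin{coretheorem}\label{thm:core}
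Every genus-$2$ Heegaard splitting of a closed orientable $3$-manifold has a
core. Each tunnel other than the finitely many core tunnels is produced by a
cabling sequence from the core, which is unique up to equivalence. The graph
$\T=\wT/\G$ is a finite connected graph with trees attached.
\end{coretheorem}

\begin{proof}
By theorem~\ref{thm:goeritz}, $\G$ has a finite generating set. Take the
finite subtree spanned by a triple and its images under the generators, and
add the neighbors of all its triples. The union of its $\G$-translates is
connected, and is a core~$\wC$.

If $\tau$ is not a core tunnel, the subtrees $\wC$ and $\wT_\tau$ are
disjoint, and a unique shortest path joins them. It leaves $\wC$ at a pair,
and enters $\wT_\tau$ by adding $\tau$ to a pair. So it is a cabling sequence
producing $\tau$. Conversely, in any cabling sequence $\wT_{\tau_n}$ contains
the last vertex but not the one before, so the sequence is the shortest path
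from $\wC$ to $\wT_{\tau_n}$. This bijection between non-core disks and
cabling sequences is $\G$-equivariant, which proves uniqueness.

Finally, the distance to $\wC$ is $\G$-invariant, and at each vertex outside
$\wC$ exactly one edge decreases it. The same is then true in $\T$, so $\T$
is $\wC/\G$ with trees attached.
\end{proof}

Let $\Q_{\mathrm{odd}}$ be the set of rational numbers with odd numerator.
To fix coordinates, identify $V$ with the standard handlebody in $S^3$. For
a triple $\mu\cup\{\sigma\}$, the \emph{$(\mu;\sigma)$-slope} of
\cite[Section~8]{CM} identifies the disks completing $\mu$ to a triple with
$\Q_{\mathrm{odd}}\cup\{\infty\}$. The disk $\sigma$ has slope $\infty$, and
$T_\sigma$ changes slopes by $\pm2$. Even numerators correspond to the
separating curves disjoint from~$\mu$.

Given a core $\wC$, choose representatives $\mu^1,\dots,\mu^N$ of the orbits
of its pairs. For each, order its two disks and choose slope coordinates. The
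stabilizer of $\mu^j$ in $\G$ acts on slopes through a subgroup $\Gamma_j$ of
$\operatorname{PSL}_2(\Z)$. Let $\Omega_j$ be
$(\Q_{\mathrm{odd}}\cup\{\infty\})/\Gamma_j$, less the finitely many points
that give triples of $\wC$, and choose a disk $\tau_0$ representing each
$m_0\in\Omega_j$. Call $m_0$ \emph{symmetric} if an element of $\G$ fixes
$\tau_0$ and exchanges the disks of~$\mu^j$.

Consider a tuple
\begin{equation}\label{eq:tuple}
(j;\,m_0,m_1,\dots,m_n;\,s_1,\dots,s_n),
\end{equation}
where $n\ge0$, $1\le j\le N$, $m_0\in\Omega_j$, and
$m_i\in\Q_{\mathrm{odd}}$ and $s_i\in\{0,1\}$ for $i\ge1$. It determines a
cabling sequence as follows. Begin with $\mu_0=\mu^j$ and the chosen
$\tau_0$. For $i\ge1$, form $\mu_i$ by replacing a disk $\sigma_i$ of
$\mu_{i-1}$ with $\tau_{i-1}$, and let $\tau_i$ have $(\mu_i;\sigma_i)$-slope
$m_i$. Here $s_1=0$ means that the first disk of $\mu^j$ is kept, and for
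$i\geq2$, $s_i=0$ means that the disk kept at the previous step is kept
again.

\begin{paramtheorem}\label{thm:param}
If $M$ has no $S^2\times S^1$ summand, then for any core, sending
\eqref{eq:tuple} to $\tau_n$ is a bijection from the tuples with $s_1=0$
whenever $m_0$ is symmetric and $n\ge1$ to the non-core tunnels. If $M$ has
an $S^2\times S^1$ summand, the same holds for a suitable core, with the
further restriction $0\le m_1<2$.
\end{paramtheorem}

\begin{proof}
By theorem~\ref{thm:core} we must list the $\G$-orbits of cabling sequences.
Each sequence is equivalent to one beginning with some $\mu^j$ and a chosen
$\tau_0$, for a unique $j$ and $m_0$. If $m_0$ is symmetric we can arrange
that $s_1=0$, and otherwise $s_1$ is an invariant. The remaining freedom is
the subgroup $H\subset\G$ fixing each disk of $\mu_0\cup\{\tau_0\}$. The
involution $\alpha$ fixes every disk and exchanges the two complementary
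pairs of pants of this triple. So up to $\alpha$, each element of $H$ is a
product of twists about its three curves.

By McCullough's theorem \cite{McC}, if a multitwist extends over $W$, then
each curve with nonzero exponent bounds a disk in $W$ or cobounds an annulus
in $W$ with another. Capping off with disks of $V$ gives a nonseparating
sphere in $M$. So if $M$ has no $S^2\times S^1$ summand, then
$H=\langle\alpha\rangle$ and the theorem follows.

If $M$ has such a summand, Haken's lemma shows that the splitting is a sum of
genus-$1$ splittings, one of them of $S^2\times S^1$. So $V$ and $W$ have a
common disk $z$. If $V=W$, then $\wT$ is itself a core and both sets in the
theorem are empty. Otherwise $z$ is unique by lemma~\ref{lem:common}(ii), so
is fixed by $\G$. Every mapping class that fixes $z$ and acts by $\pm1$ on
$z^\perp/\Z z$ lies in $\G$. These classes are transitive on the triples
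containing $z$: a mapping class fixing $z$ and taking one such triple to
another can be corrected by a power of the twist about a second disk of the
triple. So these triples and their neighbors form a core.

A cabling sequence from this core starts at a pair $\mu_0=\{a,a'\}$ that
forms a triple with $z$, and $\tau_0$ crosses $z$. A twist
$T_a^pT_{a'}^qT_{\tau_0}^l$ fixes $z$ only if $l=0$. It then preserves the
$z$-class of the meridian of $W$, which is not that of $a$, exactly when
$p+q=0$. Thus $H=\langle\alpha,T_aT_{a'}^{-1}\rangle$. On the disks
completing $\mu_1$ to a triple, the second generator acts as
$T_{\sigma_1}^{\pm1}$, so changes $m_1$ by $\pm2$. Each orbit therefore
contains exactly one sequence with $0\le m_1<2$.
\end{proof}

\begin{remark}
For $S^3$ the primitive subtree is a core, with $N=1$ and one core tunnel. By
\cite[Section~9]{CM}, taking reciprocals identifies $\Omega_1$ with the
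nonzero elements of $\Q/\Z$ of odd denominator, and all of them are
symmetric. So $j$ and $s_1$ disappear, and we recover the parameterization of
\cite{CM}.
\end{remark}

\begin{remark}
For an irreducible splitting each $\Gamma_j$ has order at most $2$. It is
finite by the proof of theorem~\ref{thm:goeritz}, and no element of order $3$
in $\operatorname{PSL}_2(\Z)$ preserves the set of slopes with even
numerator.
\end{remark}

\section{Tunnels in open books}
\label{sec:example}

We finish by showing that the core cannot be replaced by a point, or by any
tree. The examples use the rotation of an open book, a known source of
elements of Goeritz groups \cite{JR}.

\begin{theorem}\label{thm:example}
For every $\ell\ge4$ there is a genus-$2$ splitting with
$\G\cong\Z/2\times\Z$ for which $\T$ has exactly one cycle. This cycle passes
through $\ell+6$ triples and lies in the image of every core. From any fixed
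triple, every tunnel is produced by infinitely many inequivalent sequences of
cablings without backtracking.
\end{theorem}

\begin{proof}
Let $V=F\times I$, where $F$ is a once-holed torus. The curve
$\beta=\partial F\times\{1/2\}$ divides $\Sigma$ into copies $F_0$ and $F_1$
of $F$. Put $R=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$,
$L=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ and
$A=RL^2R^3L^\ell$. Choose a homeomorphism $\phi$ of $F$ that fixes
$\partial F$ and induces $A$ on $H_1(F)$. Let $\psi$ be the identity on $F_0$
and $\phi$ on $F_1$, and put $W=T_\beta^n\psi(V)$ with $n$ large. The map
$\rho=\phi\times\mathrm{id}$ preserves $V$ and commutes with
$T_\beta^n\psi$, so $\rho\in\G$.

The annulus $\beta$ is a hole for both $V$ and $W$. Fix a triple $\theta$ of
$V$ and put $\theta'=T_\beta^n\psi(\theta)$. For $g\in\G$,
theorem~\ref{thm:MS} gives
\[d_{g\beta}(\theta,\theta')=d_\beta(g^{-1}\theta,g^{-1}\theta')\ge n-O(1).\]
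By (P1), $d_c(\theta,\theta')$ is bounded independently of $n$ for
$c\ne\beta$. So for large $n$, every $g\in\G$ fixes~$\beta$.

In $H_1(F_0)\oplus H_1(F_1)$, the kernels of the maps to $H_1(V)$ and
$H_1(W)$ are $\{(u,-u)\}$ and $\{(u,-Au)\}$. As $g$ preserves both, it acts
on the two summands by one matrix $B$. Moreover $BAB^{-1}=A$ if $g$ preserves
the sides of $\beta$, and $BAB^{-1}=A^{-1}$ if it exchanges them. Thus $B$
preserves the axis of $A$ in the tree dual to the Farey tessellation. The
turns along this axis come in runs of lengths $1,2,3,\ell$, repeated
periodically, and the only symmetries of this pattern are shifts by whole
periods. So $B=\pm A^t$, and $g$ preserves the sides. After multiplication by
powers of $\alpha$ and $\rho$, it acts trivially on both $H_1(F_i)$, so is a
power of $T_\beta$. That power is trivial by theorem~\ref{thm:MS}. Hence
$\G=\langle\alpha\rangle\times\langle\rho\rangle$.

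The vertical disks of $F\times I$ span a copy of the dual Farey tree in
$\wT$, and $\rho$ translates its axis through $\ell+6$ triples. So
$\T=\wT/\langle\rho\rangle$ has exactly one cycle, the image of the axis, and
every invariant subtree contains the axis. Finally, $A$ has no rational
eigenvector, so the disks $\rho^t\tau$ are distinct for any $\tau$. The
stabilizer of a triple is $\langle\alpha\rangle$. So the shortest paths from
a fixed triple to the subtrees $\wT_{\rho^t\tau}$ not containing it are
pairwise inequivalent, and they all produce the tunnel~$\tau$.
\end{proof}

\end{document}
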